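\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ho}{H}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\KP}{\mathsf{K}(\mathsf{Pro}\,A)}
\newcommand{\EA}{\mathsf{E}(A)}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lra}{\longrightarrow}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Construction}[Lemma]{Construction}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}

\title[Gorenstein resolutions from a tower]
{Gorenstein projective resolutions from a countable tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Dualizing complex, homotopy limit, complete projective
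resolution, Gorenstein projective precover}

\subjclass[2020]{13D02, 16E05, 16E65, 18G25}

\begin{abstract}
The derived functors of Gorenstein homological algebra are computed
from Gorenstein projective resolutions. J\o rgensen proved that these
exist over rings with a dualizing complex, by showing that a certain
inclusion of homotopy categories has a right-adjoint.

This paper gives a short proof of both statements, for commutative and
non-commutative rings at once. The adjoint is written down as the
homotopy limit of a countable tower.

Only textbook homological algebra is used. There is no appeal to
compact generation, Brown representability, cotorsion pairs, or
transfinite induction.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Homological algebra starts from the fact that each module is a quotient
of a projective one. {\em Gorenstein homological algebra} (see
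\cite{AB} and \cite{EJ}) works with a larger class of modules, and the
corresponding fact is then far from obvious, because a module must be
covered in such a way that all maps from the larger class lift.

To be precise, let $A$ be a ring. A {\em complete projective
resolution} is an exact complex $E$ of projective $A$-modules such that
$\Hom_A(E,Q)$ is exact whenever $Q$ is projective. The cokernels of the
differentials in such complexes are the {\em Gorenstein projective
modules}. An {\em augmented Gorenstein projective resolution} of $M$ is
an exact sequence
\[
  \cdots \lra G_2 \lra G_1 \lra G_0 \lra M \lra 0
\]
with Gorenstein projective $G_i$, whose exactness is preserved by
$\Hom_A(\widetilde{G},-)$ for every Gorenstein projective
$\widetilde{G}$. In particular, each map $\widetilde{G} \to M$ then
factors through $G_0 \to M$, which is therefore called a {\em
Gorenstein projective precover}.

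{\em J\o rgensen's theorem} \cite[thms.\ 1.10, 2.11, 2.13]{J} concerns
two kinds of rings $A$: commutative noetherian rings with a dualizing
complex, and left-coherent, right-noetherian algebras over a field
which have a dualizing complex of $B$-$A$-bimodules for some
left-noetherian algebra $B$. For these it asserts the following.
\begin{enumerate}
\item[(A)] The inclusion of the complete projective resolutions into
  the homotopy category of complexes of projective left-modules has a
  right-adjoint $e^!$.
\item[(B)] Each left-module has an augmented Gorenstein projective
  resolution in which $G_1, G_2, \ldots$ are projective. In particular,
  it has a Gorenstein projective precover.
\end{enumerate}
It also asserts that (A) implies (B) over any ring. All of this is
proved below.

The original proof rests on the compact generation of the homotopy
category \cite{Jhom} and on a Bousfield localization theorem. Later
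proofs cover more rings, but they too depend on a general existence
theorem. Murfet and Salarian \cite{MS} use the localization theory of
triangulated categories. The arguments of \cite{EIO} and \cite{EIY} are
short, but take Gorenstein flat approximations as given. One can also
deduce (B) from the complete cotorsion pairs of \cite{BGH} or
\cite{SS}, which come from transfinite filtrations and the small object
argument. For arbitrary rings the existence of precovers remains open;
see the introduction of \cite{HLZ}.

{\em The idea of the present proof} is to exploit products. A complex
of projectives $P$ is a complete projective resolution precisely if
$L \otimes_A P$ is exact, where $L$ is the direct sum of $A$ and the
dualizing complex. This is J\o rgensen's criterion, but I represent $L$
by a bounded complex of {\em finitely generated} modules, so that
$L \otimes_A -$ commutes with products. By mapping into the character
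dual of $L$, one builds a tower $\cdots \to P_2 \to P_1 \to P_0 = P$
whose maps are zero on $\Ho(L \otimes_A -)$ and invertible on
$[E,-]$, the homotopy classes of maps from any complete projective
resolution $E$. The first property makes the homotopy limit a complete
projective resolution, and the second makes it $e^!P$.

The tower itself is not new. It is dual to Bousfield's construction
\cite[lem.\ 1.7]{N}, and the closest earlier work is that of Oppermann,
Psaroudakis, and Stai \cite[thm.\ III]{OPS}. They develop such towers
for $0$-cocompact objects and use them to describe $e^!$ over Artin
algebras. Related uses of character duals occur in \cite{K} and
\cite{OPS2}. What is added here is that the above choice of $L$ lets
the tower run over all the rings of J\o rgensen's theorem, with a
direct verification of a few lines. The preparatory lemmas are variants
of known facts; they are credited where they occur and proved in full.

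There are two sections. Section \ref{sec:adjoint} proves (A), and
section \ref{sec:resolutions} derives (B) from it.

\section{The right-adjoint $e^!$}
\label{sec:adjoint}

The aim of this section is to construct $e^!$ from a dualizing complex.

\begin{Definition}
Modules are left-modules unless otherwise stated, and $\otimes$ means
$\otimes_A$. Complexes are graded cohomologically, with suspension
$\Sigma$. For complexes $X$ and $Y$ of $A$-modules, $\Hom_A(X,Y)$ is
the total Hom complex and $[X,Y] = \Ho^0 \Hom_A(X,Y)$. The character
dual $(-)^+ = \Hom_{\BZ}(-,\BQ/\BZ)$ is exact and faithful.

Write $\KP$ for the homotopy category of complexes of projective
$A$-modules, and $\EA$ for its full subcategory of complete projective
resolutions, which is closed under $\Sigma^{\pm 1}$.
\end{Definition}

\begin{Remark}
\label{rmk:facts}
The following elementary facts about complexes hold over any ring.
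\begin{enumerate}
\item[(a)] If $Y^j = 0$ for $j \ll 0$ and each $\Hom(X,Y^j)$ is exact,
  then $\Hom(X,Y)$ is exact.
\item[(b)] If $Y$ is exact with $Y^j = 0$ for $j \gg 0$ and $X$
  consists of projective modules, then $\Hom(X,Y)$ is exact.
\item[(c)] The total complex of a finite exact sequence of complexes is
  exact.
\end{enumerate}
For (a) and (b), construct a null homotopy one degree at a time,
starting at the end where $Y$ vanishes. For (c), use induction on the
length. Applied to mapping cones, (a) shows that $\Hom(-,Y)$ preserves
quasi-isomorphisms if $Y$ is a bounded complex of injectives, and (b)
shows that $\Hom(X,-)$ preserves quasi-isomorphisms between bounded
above complexes if $X$ consists of projectives.

Some standard facts about modules will also be used; see \cite{EJ} and
\cite{Lam}. Each flat module is a filtered colimit of finitely
generated free modules. Over a left-noetherian ring, filtered colimits
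of injective modules are injective. Over a right-noetherian ring,
products of flat modules are flat, the character dual of an injective
right-module is flat, and tensoring with a finitely generated
right-module commutes with products.
\end{Remark}

\begin{Setup}
\label{set:dualizing}
In this section, $A$ is a right-noetherian ring, $B$ is a
left-noetherian ring, and $I$ is a complex of $B$-$A$-bimodules,
concentrated in $d+1$ consecutive degrees, such that
\begin{enumerate}
\item each $I^j$ is injective over $B$ and over $A^{\op}$;
\item $\Ho(I)$ is finitely generated over $B$ and over $A^{\op}$;
\item the map $A \to \Hom_B(I,I)$ given by the right action is a
  quasi-isomorphism.
\end{enumerate}
\end{Setup}

\begin{Remark}
\label{rmk:cases}
This includes both cases of J\o rgensen's theorem. In the commutative
case, take $B = A$ and let $I$ be a bounded injective resolution of the
dualizing complex. For algebras over a field $k$, take an injective
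resolution over $B \otimes_k A^{\op}$. Its terms are injective over $B$
and over $A^{\op}$. Since the dualizing complex has finite injective
dimension on both sides, the same holds for a soft truncation $I$ in a
sufficiently high degree. Conditions (2) and (3) are part of the
definition of a dualizing complex.
\end{Remark}

\begin{Construction}
\label{con:L}
Choose a subcomplex $D \subseteq I$ of finitely generated
$A$-right-modules whose inclusion is a quasi-isomorphism. To do so,
work downwards, letting $D^j$ be generated by finitely many cycles
which generate $\Ho^j(I)$, together with preimages of finitely many
generators of $D^{j+1} \cap \partial I^j$. In the same way, choose a
quasi-isomorphic subcomplex $C \subseteq I$ of finitely generated
$B$-modules.

Set $L = A \oplus D$, and let $W \to L^+$ be a quasi-isomorphism from a
bounded above complex of projective $A$-modules.
\end{Construction}

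The first two lemmas extract what is needed from duality. For the first
one compare \cite[thm.\ (3.2)]{AF}, \cite{RG}, and \cite{Jflat}. Part
(i) of the second is essentially \cite[lem.\ 1.7]{J}.

\begin{Lemma}
\label{lem:flat}
Let $F$ be a flat $A$-module.
\begin{enumerate}
\item[(i)] The complex $I \otimes F$ consists of injective $B$-modules,
  and for each $P$ in $\KP$ there is a quasi-isomorphism
  \[
    \Hom_A(P,F) \lra \Hom_B(I \otimes P, I \otimes F).
  \]
\item[(ii)] The projective dimension of $F$ is at most $d$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) As $F$ is a filtered colimit of finitely generated free modules,
each $I^j \otimes F$ is injective over $B$. So the second of the
natural maps
\[
  F \lra \Hom_B(I, I \otimes F) \lra \Hom_B(C, I \otimes F)
\]
is a quasi-isomorphism. The composite is a quasi-isomorphism for
$F = A$ by condition (3). It commutes with finite sums and filtered
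colimits in $F$, so it is a quasi-isomorphism for all flat $F$. Hence
the first map, which is $A$-linear, is a quasi-isomorphism of bounded
complexes. Apply $\Hom_A(P,-)$ and use Hom-tensor adjunction.

(ii) Let $P \to F$ be a projective resolution and $F'$ its $(d+1)$st
syzygy. Since $F$ is flat, $F'$ is flat and
$I \otimes P \to I \otimes F$ is a quasi-isomorphism. So (i) gives
\[
  \Ext_A^{d+1}(F,F') \cong \Ho^{d+1} \Hom_B(I \otimes F, I \otimes F'),
\]
which is zero for degree reasons. Thus $F' \to P^{-d}$ splits, and the
$d$th syzygy is projective.
\end{proof}

\begin{Lemma}
\label{lem:test}
Let $P$ be in $\KP$.
\begin{enumerate}
\item[(i)] $P$ is in $\EA$ if and only if $L \otimes P$ is exact.
\item[(ii)] $[P,\Sigma^i W] \cong \Ho^{-i}(L \otimes P)^+$ for each
  $i$, naturally in $P$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) By remark \ref{rmk:facts}(c), the complex $(I/D) \otimes P$ is
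exact, so $L \otimes P$ is quasi-isomorphic to
$P \oplus (I \otimes P)$. It remains to see that $I \otimes P$ is exact
if and only if $\Hom_A(P,Q)$ is exact for all projective $Q$. ``Only
if'' follows from lemma \ref{lem:flat}(i). Conversely, the modules $N$
with $\Hom_A(P,N)$ exact are closed under cokernels of injections. If
they include the projectives, then by lemma \ref{lem:flat}(ii) they
include the flat modules, and so the terms of $I^+$. Then
$(I \otimes P)^+ \cong \Hom_A(P,I^+)$ is exact by remark
\ref{rmk:facts}(a).

(ii) The map $\Hom_A(P,W) \to \Hom_A(P,L^+) \cong (L \otimes P)^+$ is a
quasi-isomorphism by remark \ref{rmk:facts}(b).
\end{proof}

Products in $\KP$ are obtained in \cite[prop.\ 2.4]{IK} from Brown
representability. Here they come from a finite resolution, as in
\cite[sec.\ 2.2]{OPS}.

\begin{Lemma}
\label{lem:products}
The category $\KP$ has products, and each functor
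$\Ho^i(L \otimes -)$ preserves them.
\end{Lemma}

\begin{proof}
Let $F$ be the degreewise product of a family $(P_\alpha)$ in $\KP$. It
consists of flat modules. Since $L$ is a bounded complex of finitely
generated modules,
\[
  \Ho^i(L \otimes F) \cong \prod_\alpha \Ho^i(L \otimes P_\alpha),
  \quad\text{and also}\quad
  [X,F] \cong \prod_\alpha\, [X,P_\alpha]
\]
for each $X$ in $\KP$. Every complex is a quotient of a complex of
projectives, so lemma \ref{lem:flat}(ii) gives an exact sequence
\[
  0 \lra Q_d \lra \cdots \lra Q_0 \lra F \lra 0
\]
in which each $Q_j$ is a complex of projectives. Let $Q$ be the total
complex of $Q_d \to \cdots \to Q_0$. The sequence stays exact under
$\Hom_A(X,-)$ because $X$ consists of projectives, and under
$L \otimes -$ because $F$ consists of flat modules. By remark
\ref{rmk:facts}(c), both functors therefore turn $Q \to F$ into a
quasi-isomorphism. So $Q$ is the product of the $P_\alpha$ in $\KP$,
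and $\Ho^i(L \otimes -)$ preserves it.
\end{proof}

\begin{Theorem}
\label{thm:adjoint}
Under setup \ref{set:dualizing}, the inclusion $\EA \to \KP$ has a
right-adjoint $e^!$.
\end{Theorem}

\begin{proof}
Given $P$ in $\KP$, it suffices to find $T$ in $\EA$ and a morphism
$T \to P$ which induces a bijection $[E,T] \to [E,P]$ for each $E$ in
$\EA$. All products below are taken in $\KP$.

Set $P_0 = P$. Given $P_n$, let $W_n$ be the product with one factor
$\Sigma^i W$ for each $i \in \BZ$ and each morphism
$P_n \to \Sigma^i W$. Complete the tautological morphism $P_n \to W_n$
to a distinguished triangle
\[
  P_{n+1} \stackrel{f_n}{\lra} P_n \lra W_n \lra .
\]
Each morphism $P_n \to \Sigma^i W$ factors through $W_n$, so its
composite with $f_n$ is zero. By lemma \ref{lem:test}(ii), this says
\begin{equation}
\label{equ:zero}
  \Ho^i(L \otimes f_n) = 0 \quad\text{for all } i.
\end{equation}
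For $E$ in $\EA$, lemma \ref{lem:test} gives $[E,\Sigma^i W] = 0$ for
all $i$. So $[E,W_n]$ and $[\Sigma E,W_n]$ vanish, whence
\begin{equation}
\label{equ:bijective}
  [E,f_n] \text{ is bijective.}
\end{equation}

Now set $S = \prod_{n \geq 0} P_n$, and let $\sigma : S \to S$ have
$n$th component $S \to P_{n+1} \to P_n$. Define the homotopy limit $T$
by a distinguished triangle
\[
  T \lra S \xrightarrow{\;1-\sigma\;} S \lra .
\]
By \eqref{equ:zero} and lemma \ref{lem:products}, the morphism
$1-\sigma$ induces the identity on each $\Ho^i(L \otimes S)$. Hence
$L \otimes T$ is exact, and $T$ is in $\EA$ by lemma \ref{lem:test}(i).

On $[E,S] = \prod_n [E,P_n]$, the morphism $1-\sigma$ acts by
$(x_n) \mapsto (x_n - f_n x_{n+1})$. By \eqref{equ:bijective}, this map
is surjective and its kernel projects bijectively onto $[E,P_0]$. It is
also surjective with $\Sigma E$ in place of $E$, so the long exact
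sequence of the triangle identifies $[E,T]$ with that kernel. Thus
$T \to S \to P_0 = P$ is the required morphism.
\end{proof}

\section{Gorenstein projective precovers and resolutions}
\label{sec:resolutions}

This section passes from complexes to modules. The construction follows
\cite[sec.\ 2]{J}, with a shorter verification.

\begin{Setup}
\label{set:adjoint}
From now on, $A$ is any ring for which the right-adjoint $e^!$ exists.
\end{Setup}

\begin{Construction}
\label{con:precover}
Let $P \to M$ be a projective resolution of an $A$-module $M$. Set
$T = e^!P$ and represent the counit by a chain map $T \to P$. The
composite $T \to P \to M$ factors through
$Z = \Coker(T^{-1} \to T^0)$. Together with $P^0 \to M$, the resulting
map $Z \to M$ gives a short exact sequence
\[
  0 \lra N \lra G \lra M \lra 0, \qquad G = Z \oplus P^0.
\]
The module $G$ is Gorenstein projective, as one sees by adding to $T$
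the contractible complex $P^0 \to P^0$ in degrees $0$ and $1$.
\end{Construction}

\begin{Lemma}
\label{lem:kernel}
The complex $\Hom_A(E,N)$ is exact for each $E$ in $\EA$.
\end{Lemma}

\begin{proof}
The composites
\[
  T \lra P \lra M
  \qquad\text{and}\qquad
  T \lra T/T^{\geq 1} \lra Z \lra M
\]
agree. The functor $\Hom_A(E,-)$ turns $T \to P$ into a
quasi-isomorphism by adjointness, applied to all suspensions of $E$. It
does the same to the projective resolutions $P \to M$ and
$T/T^{\geq 1} \to Z$ by remark \ref{rmk:facts}(b), and to
$T \to T/T^{\geq 1}$ because $\Hom_A(E,T^{\geq 1})$ is exact by remark
\ref{rmk:facts}(a). Hence it does the same to $Z \to M$. As
$\Hom_A(E,P^0)$ is exact, the surjection
$\Hom_A(E,G) \to \Hom_A(E,M)$ is a quasi-isomorphism too, and its
kernel is $\Hom_A(E,N)$.
\end{proof}

\begin{Theorem}
\label{thm:resolution}
For any projective resolution $\cdots \to Q_1 \to Q_0 \to N \to 0$, the
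spliced sequence
\[
  \cdots \lra Q_1 \lra Q_0 \lra G \lra M \lra 0
\]
is an augmented Gorenstein projective resolution of $M$. In particular,
$G \to M$ is a Gorenstein projective precover.
\end{Theorem}

\begin{proof}
The sequence is exact, and $G$ and the $Q_j$ are Gorenstein projective.
Set $N_0 = N$ and $N_{j+1} = \Ker(Q_j \to N_j)$. Write a given
Gorenstein projective module as
$\widetilde{G} = \Coker(E^{-1} \to E^0)$ with $E$ in $\EA$. Each
$\Hom_A(E,Q_j)$ is exact, so lemma \ref{lem:kernel} and induction show
that each $\Hom_A(E,N_j)$ is exact. Therefore
\[
  \Ext_A^1(\widetilde{G},N_j) = \Ho^1 \Hom_A(E,N_j) = 0,
\]
and $\Hom_A(\widetilde{G},-)$ preserves the exactness of each of the
short exact sequences from which the resolution is spliced.
\end{proof}

By remark \ref{rmk:cases}, theorems \ref{thm:adjoint} and
\ref{thm:resolution} establish (A) and (B) in both cases of
J\o rgensen's theorem.

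\begin{Remark}
In \cite{J}, contractible summands are first added to $T$ to make
$T \to P$ surjective, say with kernel $K$. Then $Z \to M$ is already
onto, so the above proofs work with $G = Z$, and $K/K^{\geq 1}$ is a
projective resolution of $N$. With these choices, theorem
\ref{thm:resolution} yields the particular resolution of
\cite[thm.\ 2.11]{J}, which is the one used there for Tate cohomology.
\end{Remark}

\end{document}
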